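\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{nota}{Notation}

\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\Pic{{\rm Pic}}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\cor{{\rm cor}}

\begin{document}
\title[Brauer groups of del Pezzo surfaces of degree two]
{On the Brauer groups of del Pezzo surfaces of degree~2 over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for $\Br(S)/\Br(k)$, where $S$ is a diagonal del Pezzo surface of degree $2$ over any field $k$ of characteristic different from $2$, and list the groups that occur over each number field. For every del Pezzo surface of degree $2$, diagonal or not, we determine which classes in the first cohomology of the Picard group come from the Brauer group.
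\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}
Let $k$ be a field of characteristic different from $2$, with separable closure $\bar k$ and Galois group $G$. A del Pezzo surface $S$ of degree $2$ over $k$ has an equation $w^2=\Phi(x,y,z)$, with $\Phi$ a nonsingular quartic form. Put $M=\Pic(S_{\bar k})$ and $H=H^1(G,M)$. Since $S_{\bar k}$ is rational \cite{coombes}, there is an exact sequence
\begin{equation}
\label{eqn:HS}
0\longrightarrow \Br(S)/\Br(k)\longrightarrow H\stackrel{\partial}{\longrightarrow} H^3(k,\Gm),
\end{equation}
where the quotient is by the image of $\Br(k)$. Over a number field the last group is zero. In general one has to find both $H$ and $\partial$.

Kresch and Tschinkel \cite[Theorem 1]{KT} considered the diagonal surfaces
\begin{equation}
\label{eqn:diag}
w^2=Ax^4+By^4+Cz^4
\end{equation}
over $\Q$. They showed, by a computer enumeration of Galois groups, that $\Br(S)/\Br(\Q)$ is one of six groups. Here we express the group in terms of $A,B,C\in k^*$, for every $k$. No machine computation is used.

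\begin{nota}
Write $a\sim b$ if $a/b\in k^{*2}$, and $a\approx b$ if $a/b\in k^{*4}$. Let $\nu\in\{2,4\}$ be the number of $4$-th roots of unity in $k$, and let $\{a,b,c\}$ be the image in $H^3(k,\Gm)$ of $(a)\cup(b)\cup(c)\in H^3(k,\mu_2)$. Let $\ell$, $m$, $n$ be the numbers of cyclic permutations of $(A,B,C)$ which satisfy, respectively,
$$
(AC^2\approx -B\ \text{ or }\ AC^2\approx 4B),\qquad A\sim B,\qquad (A\approx B\ \text{ and }\ C\sim -A).
$$
Put $\rho=2+\nu\ell/2$ if $ABC\sim-1$, and $\rho=1+\nu\ell/2$ otherwise. Put $e=1$ if $A\approx B\approx C$ and $2\sim 1$, and $e=0$ otherwise. Finally, put $\varepsilon=1$ if, after a permutation of the coefficients, one of
\begin{equation}
\label{eqn:eps}
A\approx B\approx C\sim 2,\qquad (C\sim 1\ \text{ and }\ A\approx -B^{\pm1}),\qquad A\sim B\sim C\sim 2\sim 1
\end{equation}
holds, and $\varepsilon=0$ otherwise.
\end{nota}

In each of the two lists below, the first line which applies to some permutation of $(A,B,C)$ is to be used.

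\begin{theo}
\label{th:main}
Let $S$ be the surface \eqref{eqn:diag} over $k$. Then $M^G$ has rank $\rho$. The group $H$ contains an element of order $4$ exactly when $\rho=1$ and one of the following holds:
$$
\begin{array}{lll}
{\rm(a)} & A\sim1,\ B\approx 4A,\text{ and }(2\sim 1\text{ or }2\sim C); & H\simeq\Z/4\oplus\Z/\nu,\\
{\rm(b)} & AB\approx-1; & H\simeq\Z/4\oplus\Z/(\nu/2),\\
{\rm(c)} & \nu=4\text{ and }A\sim B\sim C\sim 2; & H\simeq\Z/4\oplus(\Z/2)^2.
\end{array}
$$
In all other cases $H$ is an elementary abelian $2$-group of order
\begin{equation}
\label{eqn:order}
2^{2+\varepsilon-\rho}\,(1+m+\nu n+\nu^2e).
\end{equation}
The image of $\partial$ is generated by
\begin{equation}
\label{eqn:omega}
\omega=\begin{cases}
\{2,A,c\} & \text{if } A\approx B\text{ and }C=-Ac^2,\ c\in k^*,\\
\{2,A,C\} & \text{if } AB\approx -1,\\
\{2b,A,C\} & \text{if } B=Ab^2,\ b\in k^*,\\
\{A,B,C\} & \text{in general}.
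\end{cases}
\end{equation}
If $\omega=0$, then $\Br(S)/\Br(k)=H$. If $\omega\ne0$, then $\Br(S)/\Br(k)$ is an elementary abelian $2$-group of order $|H|/2$.
\end{theo}

For instance, over $\Q$ the group $\Z/4\oplus\Z/2$ belongs only to the surfaces $w^2=a^2(x^4+4y^4)+2c^2z^4$. These have rational points, so this group never occurs for a diagonal counterexample to the Hasse principle over $\Q$.

\begin{coro}
\label{coro:nf}
Let $k$ be a number field. The groups $\Br(S)/\Br(k)$ of the surfaces \eqref{eqn:diag} over $k$ are exactly the following.
$$
\begin{array}{c|c|l}
k\cap\Q(\zeta_8) & (\Z/2)^s & \text{groups of exponent }4\\
\hline
\Q & 0\le s\le 3 & \Z/4,\ \ \Z/4\oplus\Z/2\\
\Q(\sqrt{-2}) & 0\le s\le 3 & \Z/4\\
\Q(\sqrt{2}) & 0\le s\le 4 & \Z/4,\ \ \Z/4\oplus\Z/2\\
\Q(i) & 0\le s\le 5 & \Z/4\oplus\Z/2,\ \ \Z/4\oplus(\Z/2)^2,\ \ (\Z/4)^2\\
\Q(\zeta_8) & 0\le s\le 4,\ s=6 & \Z/4\oplus\Z/2,\ \ (\Z/4)^2
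\end{array}
$$
\end{coro}

The computation of $\partial$ does not require $S$ to be diagonal. The classes named in the next statement are defined in Section \ref{sect:coh}.

\begin{theo}
\label{th:general}
Let $S\colon w^2=\Phi$ be any del Pezzo surface of degree $2$ over $k$. Every $\alpha\in H$ is of one of the following kinds, and $\partial\alpha$ has the value indicated.
\begin{itemize}
\item[(i)] $\alpha$ is the class of a stable root. Such a root comes from an identity
\begin{equation}
\label{eqn:net}
\Phi=a_1q_1^2+a_2q_2^2+a_3q_3^2,
\end{equation}
with $a_j\in k^*$ and $q_j$ quadratic forms over $k$, and $\partial\alpha=\{a_1,a_2,a_3\}$.
\item[(ii)] $\alpha$ is the class of an even triple. Such a triple gives an identity
\begin{equation}
\label{eqn:triple}
\Phi=a\,(h_1^2+h_2^2+h_3^2-2h_1h_2-2h_1h_3-2h_2h_3),
\end{equation}
where the $h_j$ are the conjugates of a rank $2$ quadratic form $c(\lambda^2-\delta\lambda'^2)$ over a cubic \'etale $k$-algebra $E$, and $\partial\alpha=\cor_{E/k}\{N_{E/k}\delta,\,c,\,\delta\}$.
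\item[(iii)] $\alpha$ is an odd class, or $3\alpha=0$. Then $\partial\alpha=0$.
\end{itemize}
\end{theo}

Our method is to represent cohomology classes by points of the real span of the root system $E_7$. The affine Weyl group reduces these to a few standard points. We evaluate $\partial$ on them, mostly by restriction to the ramification curve. For a diagonal surface we label an orthogonal frame of $E_7$ by radicals in $A$, $B$, $C$, which turns the computation of $H$ into Kummer theory.

We indicate how this relates to earlier work.
\begin{itemize}
\item[(i)] \emph{Lists of groups.} Corn \cite{corn} found, by computer, the possibilities for $H$ over all subgroups of the Weyl group $W(E_7)$. Eleven of them are $2$-groups. By Corollary \ref{coro:nf}, each of the eleven occurs for a diagonal surface over some number field.
\item[(ii)] \emph{The differential.} Shaw \cite{shaw} proved that $H=\Z/2$ and $\Br(S)/\Br(k)=0$ for the generic surface \eqref{eqn:diag} over $k=\Q(A,B,C)$. Uematsu \cite{uematsu} and Santens \cite{santens} had found the same phenomenon for diagonal cubic and quartic surfaces. Shaw's result is the generic case of Theorem \ref{th:main}. An analogue of $\partial$ for finite group actions is studied in \cite{STZ}.
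\item[(iii)] \emph{Geometric constructions.} The equations of the exceptional curves of \eqref{eqn:diag} are from \cite{KT}. Li \cite{li} used them to study $M^G$ over fields containing $\zeta_8$. The identities \eqref{eqn:net} and \eqref{eqn:triple} are classical over algebraically closed fields \cite[Chapter 6]{dolgachev}, as is the description of $E_7$ by the Hamming code \cite{CS}. The map to a quadric which we use appears in \cite{shaw} in the diagonal case. Brauer classes of double covers are related to $2$-torsion on the branch curve in \cite{CV}.
\end{itemize}
We do not address the question whether the Brauer--Manin obstruction accounts for all failures of the Hasse principle on these surfaces.

\section{Geometry}
\label{sect:geom}
In this section $S$ is any del Pezzo surface of degree $2$. We recall some standard facts \cite[Chapter 8]{dolgachev}. Let $K$ be the canonical class, $\Lambda=K^\perp\subset M$ and $V=\Lambda\otimes\R$. With the negative $\langle\,,\rangle$ of the intersection form, $\Lambda$ is the root lattice $E_7$. The orthogonal projection of $M$ to $V$ is the dual lattice $\Lambda^*$, and the classes of odd degree project onto $\Lambda^*\smallsetminus\Lambda$. The group $G$ acts through the Weyl group $W$, and the covering involution acts on $V$ by $-1$. Exceptional curves with projections $v,v'$ have intersection number $\frac12-\langle v,v'\rangle$.

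Given a root $r$, there is an orthonormal basis $f_1,\dots,f_6$ of $r^\perp$ such that the roots are
$$
\pm r,\qquad \pm f_j\pm f_l\ \ (j\ne l),\qquad \pm\tfrac12r+\tfrac12\textstyle\sum\pm f_j\ \ \text{(odd number of minus signs in the sum)},
$$
and the $56$ exceptional curves project to
$$
\pm\tfrac12r\pm f_j,\qquad \tfrac12\textstyle\sum\pm f_j\ \ \text{(even number of minus signs)}.
$$
The latter are the minimal vectors of $\Lambda^*$, and generate it.

We call the six pairs $\pm f_j$ the \emph{axes} of $r$. The root $r$ is \emph{stable} if $Gr\subset\{\pm r\}$. An \emph{even triple} is a $G$-stable set of three axes of a stable root on which every $g\in G$ makes an even number of sign changes.

\begin{prop}
\label{prop:net}
An identity \eqref{eqn:net} determines a pair $\pm r$ of stable roots, on which $G$ acts as on the square roots of $\Delta=-a_1a_2a_3$. Every stable root arises in this way, and $\pm r$ determines the net spanned by $q_1,q_2,q_3$.
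\end{prop}

\begin{proof}
The $q_j$ have no common zero, since $\Phi$ is nonsingular. So $(w:q_1:q_2:q_3)$ is a finite map from $S$ onto the quadric $w^2=\sum a_jX_j^2$, of discriminant $\Delta$. The two rulings pull back to classes $F,F'$ with $F^2=F'^2=0$ and $F+F'=-2K$. Then $r=F+K=-(F'+K)$ is a root, with the stated Galois action.

Conversely, let $r$ be stable. The classes $F=r-K$ and $F'=-r-K$ define conic bundles over $\bar k$, and together a finite map to $\PP^1\times\PP^1$. Hence $H^0(F)\otimes H^0(F')$ embeds as a $G$-stable subspace $U\subset H^0(S_{\bar k},-2K)$. It satisfies a nondegenerate quadratic relation, unique up to a scalar. The covering involution exchanges the two factors, so its eigenspaces in $U$ have dimensions $3$ and $1$, and the relation has no cross terms between them. The anti-invariant part of $H^0(-2K)$ is spanned by $w$. Thus $U$ is the sum of $\bar kw$ and a net of quadratic forms, defined over $k$. Diagonalising the relation gives \eqref{eqn:net}.
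\end{proof}

The singular fibres of $|F|$ are the six pairs of curves with projections $\frac12r\pm f_j$. Let $\lambda_j^{\pm}=0$ be the two bitangents below such a pair.

\begin{prop}
\label{prop:triple}
Let $\pm f_1,\pm f_2,\pm f_3$ be an even triple for the root given by \eqref{eqn:net}. Let $E$ be the \'etale algebra of this $G$-set of three axes, and $\psi\in H^1(E,\Z/2)$ the character by which the stabiliser of an axis acts on it. Then suitable multiples $h_j$ of $\lambda_j^+\lambda_j^-$ satisfy \eqref{eqn:triple} and are the conjugates of a form $h=c(\lambda^2-\delta\lambda'^2)$ over $E$. Moreover $\psi=(\Delta\delta)$ and $N_{E/k}\delta\sim\Delta$.
\end{prop}

\begin{proof}
A fibre of $|F|$ together with its image under the covering involution is cut out by a linear form in $q_1,q_2,q_3$, tangent to the conic $\sum a_jX_j^2=0$. So the three products $\lambda_j^+\lambda_j^-$ are distinct tangents, and form a basis of the net. In this basis the dual conic has only cross terms, all nonzero. There is a scaling of the basis, unique up to a common factor, which makes their coefficients equal, and this is \eqref{eqn:triple}. By Hilbert's Theorem 90 the factor can be chosen so that $G$ permutes the $h_j$.

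The bitangents $\lambda_j^+$ and $\lambda_j^-$ correspond to $\pm(\frac12r+f_j)$ and $\pm(\frac12r-f_j)$. They are exchanged exactly when one of $r,f_j$ is negated and the other is fixed. This gives $\psi=(\Delta\delta)$. Evenness says that $\cor_{E/k}\psi=0$, so $N_{E/k}\delta\sim\Delta$.
\end{proof}

\section{Galois action -- diagonal case}
\label{sect:gal}
Let $S$ be the surface \eqref{eqn:diag}. We also write $A_1,A_2,A_3$ for $A,B,C$ and $x_1,x_2,x_3$ for $x,y,z$, with indices modulo $3$. Let $\pm2t$ be the roots attached to the net $\langle x^2,y^2,z^2\rangle$. We label $\pm t$ by the square roots $\pm\tau$ of $\Delta=-ABC$. Put
$$
\kappa_j=-A_j^2A_{j+1}/A_{j+2}.
$$
We shall use the relations
\begin{equation}
\label{eqn:kappa}
\kappa_1\kappa_2\kappa_3=-(ABC)^2,\qquad \kappa_1^2\kappa_3\approx-AB,\qquad \Delta\kappa_j\sim A_j.
\end{equation}

\begin{prop}
\label{prop:frame}
The twelve vectors on the axes of $2t$ can be written, $G$-equivariantly, as $\phi_j(\xi)$ with $j=1,2,3$ and $\xi^4=\kappa_j$, in such a way that $\phi_j(-\xi)=-\phi_j(\xi)$. For $\beta^4=-4\kappa_j$ put
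$$
p_j(\beta)=\tfrac12\bigl(\phi_j(\beta/(1+i))+\phi_j(\beta/(1-i))\bigr).
$$
Then the exceptional curves project to the vectors $\pm t+\phi_j(\xi)$ and
\begin{equation}
\label{eqn:32}
p_1(\beta_1)+p_2(\beta_2)+p_3(\beta_3),\qquad (\beta_1\beta_2\beta_3)^2=8ABC.
\end{equation}
\end{prop}

\begin{proof}
There are $24$ exceptional curves
$$
L_j(\gamma,\theta)\colon\quad w=\gamma x_j^2,\quad x_{j+2}=\theta x_{j+1}\qquad(\gamma^2=A_j,\ \ \theta^4=-A_{j+1}/A_{j+2}).
$$
The union of $L_j(\gamma,\theta)$ and $L_j(\gamma,-\theta)$ is the preimage of a line on the quadric, so these curves are the components of the singular fibres of $|F|$ and $|F'|$. The component of $L_j(\gamma,\theta)$ in $t^\perp$ changes sign with $\theta$. By the covering involution, it also changes sign with $\gamma$. So it is an odd function $\phi_j(\xi)$ of $\xi=\gamma\theta$, and $\xi^4=\kappa_j$.

The $64$ vectors $\frac12\sum\pm f_l$ are the sums $\sum p_j(\beta_j)$. By \eqref{eqn:kappa} we have $(\beta_1\beta_2\beta_3)^2=\pm8ABC$. Negating one $f_l$ multiplies one $\beta_j$ by $\pm i$, and so changes this sign. It is therefore enough to find the sign for one curve.

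Choose $\alpha_j$ with $\alpha_j^4=A_j$, put $y_j=\alpha_jx_j$, and take the exceptional curve
$$
y_1+y_2+y_3=0,\qquad w=\sqrt2\,(y_1y_2+y_1y_3+y_2y_3).
$$
Let $\zeta^4=-1$ and $\sigma=\zeta+\zeta^{-1}$, so that $\sigma^2=2$. At the point where $y_2=\zeta y_1$ we find $w/y_3^2=-\sqrt2(1+\sigma)/(2+\sigma)=-\sqrt2/\sigma$. Since $\zeta/\sigma=(1\pm i)/2$, our curve meets curves $L_3(\gamma,\theta)$ with
$$
\gamma\theta=-\sqrt2\,(\alpha_3^2\alpha_1/\alpha_2)(1\pm i)/2,
$$
for both signs. Its inner product with the corresponding $\phi_3(\gamma\theta)$ is thus $-\frac12$. Hence $\beta_3=\sqrt2\,\alpha_3^2\alpha_1/\alpha_2$. The same holds cyclically, and $(\beta_1\beta_2\beta_3)^2=8ABC$.
\end{proof}

Fix $\beta_1,\beta_2,\beta_3$ as in \eqref{eqn:32}, and put $p_j=p_j(\beta_j)$, $p_j'=p_j(i\beta_j)$. The seven vectors $t,p_j,p_j'$ are orthogonal, of norm $\frac12$, and $G$ permutes them up to sign. We call them the \emph{frame}, and write $\Z^7$ for their integral span. They are the points of a Fano plane, with lines
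$$
\{t,p_j,p_j'\}\ \ (j=1,2,3),\quad \{p_1,p_2,p_3\},\quad \{p_1,p_2',p_3'\},\quad\{p_1',p_2,p_3'\},\quad\{p_1',p_2',p_3\}.
$$
The $\phi_j(\xi)$ are the vectors $\pm p_j\pm p_j'$, so the exceptional curves give exactly the signed sums along these lines. It follows that $\Lambda$ consists of the vectors in $\Z^7$ whose set of odd coordinates is empty or the complement of a line. For $\Lambda^*\smallsetminus\Lambda$ this set is a line or the whole plane. The frame vectors represent the seven nonzero classes of $\Z^7/\Lambda^*$.

On the plane spanned by $p_j,p_j'$, an element of $G$ acts as a symmetry of a square, and as a rotation exactly when it fixes $i$. So this plane has nonzero invariants if and only if some $\phi_j(\xi)$ or $p_j(\beta)$ is invariant, that is, $\kappa_j\approx1$ or $-4\kappa_j\approx 1$. The invariants then have dimension $\nu/2$. Also, $t$ is invariant if and only if $\Delta\sim1$. This proves that $M^G$ has rank $\rho$.

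\section{Group cohomology}
\label{sect:coh}
We return to an arbitrary $S$. Put
$$
Z=\{v\in V\mid gv-v\in\Lambda\text{ for all }g\in G\},
$$
and let $[v]\in H$ be the class of the cocycle $g\mapsto gv-v$. Since $M\otimes\R=V\oplus\R K$ has no first cohomology, the map $v\mapsto[v]$ gives an isomorphism
\begin{equation}
\label{eqn:Z}
Z/(\Lambda^*+V^G)\simeq H.
\end{equation}
The \emph{class of a stable root} $r$ is $[r/2]$. The \emph{class of an even triple} is $[\frac12(f_1+f_2+f_3)]$, for any choice of vectors $f_j$ on its axes. An \emph{odd class} is the image of an element of odd degree under the coboundary $(M/2M)^G\to H$.

\begin{prop}
\label{prop:kinds}
Every element of $H$ is of one of the kinds listed in Theorem \ref{th:general}.
\end{prop}

\begin{proof}
Let $v\in Z$. For $g\in G$, the map $v'\mapsto gv'-(gv-v)$ belongs to the affine Weyl group $W\ltimes\Lambda$ and fixes $v$. The stabiliser of a point in this group is generated by the reflections which it contains \cite[V.3.3]{bourbaki}. So these maps fix every vertex of the closed facet determined by $v$. Such a vertex defines the same cocycle as $v$, and we may assume that $v$ is a vertex of an alcove.

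The orbits of $W\ltimes\Lambda^*$ on vertices correspond to the nodes of the extended Dynkin diagram, up to its symmetry. In the notation of \cite[Planche VI]{bourbaki} they are represented by
$$
0,\quad \varpi_1/2,\quad \varpi_2/2,\quad \varpi_3/3,\quad \varpi_4/4.
$$
By \eqref{eqn:Z} we may take $v$ to be $W$-conjugate to one of these. The weight $\varpi_1$ is a root, and $r/2\in Z$ forces $r$ to be stable. The weight $\varpi_2$ is not in $\Lambda$, so the third point gives an odd class. The first and fourth points give classes killed by $3$.

The roots which are integral on $\frac12(f_1+f_2+f_3)$ are $\pm r$ and the $\pm f_j\pm f_l$ with $j,l\le3$ or $j,l\ge4$. They span $V$, so this point is a vertex. It has order $4$ modulo $\Lambda^*$, so it represents the last orbit. If it lies in $Z$, then $G$ acts through the group generated by the reflections in these roots. Hence $r$ is stable and the triple is even.
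\end{proof}

\begin{lemm}
\label{lemm:two}
The group $H[2]$ consists of $0$, the classes of stable roots and the odd classes. Let $P$ be the number of pairs of stable roots. Then
$$
|H[2]|=2^{1+\varepsilon'-{\rm rk}\,M^G}(1+P),
$$
where $\varepsilon'=1$ if $(M/2M)^G$ has an element of odd degree, and $\varepsilon'=0$ otherwise.
\end{lemm}

\begin{proof}
We have $H[2]=(M/2M)^G/(M^G/2M^G)$. The elements of even degree in $M/2M$ form the group $\Lambda/2\Lambda$, in which $K$ generates $2\Lambda^*/2\Lambda$. Nonzero vectors of $2\Lambda^*$ have norm at least $6$, so the $63$ pairs of roots represent the $63$ nonzero elements of $\Lambda/2\Lambda^*$. The invariant elements of even degree are therefore $0$, $K$, and $r$, $r+K$ for $r$ stable. Both assertions follow.
\end{proof}

\begin{lemm}
\label{lemm:half}
Let $r$ be a stable root with $[r/2]\ne0$. Then no vector on an axis of $r$ is invariant, and $[r/2]\in2H$ if and only if $r$ has an even triple.
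\end{lemm}

\begin{proof}
Modulo $\Lambda^*$ we have $r/2\equiv f_j\equiv f_1+f_2+f_3$. This proves the first assertion, and shows that $[r/2]$ is twice the class of any even triple.

Conversely, let $2[v]=[r/2]$. After changing $v$ by an invariant vector, we have $2v\in r/2+\Lambda^*$. For $u=gv-v$, the number $\langle 2v,u\rangle=-\langle u,u\rangle$ is an integer, so $\langle r,u\rangle$ is even. Some $g$ negates $r$, since $[r/2]\ne 0$. For this $g$ we get $\langle r,u\rangle=-2\langle r,v\rangle$, so the component of $v$ along $r$ is an integer multiple of $r/2\in Z$. Subtracting it does not change $2v$ modulo $\Lambda$. We may thus assume $v\in r^\perp$.

In the basis $f_j$, the coordinates of $2v$ are now all in $\Z$ or all in $\frac12+\Z$. In the second case $v$ is congruent modulo $\sum\Z f_j$ to a unique vector with coordinates $\pm\frac14$, and this vector is invariant. Then $2v\in V^G+\Lambda$, a contradiction.

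So the coordinates of $2v$ are integers, with odd sum since $r/2\notin\Lambda^*$. The vectors $f_j$ and $\frac12\sum f_j$ lie in $Z$, and their doubles lie in $\Lambda^*$. Changing $v$ by these and renumbering, we reach $v=\frac12f_1$ or $v=\frac12(f_1+f_2+f_3)$. In the first case $v\in Z$ says that $f_1$ is invariant, which is excluded. In the second it says that the triple is stable and even.
\end{proof}

\section{Computation of the differential}
\label{sect:diff}
We begin with two facts about symbols.

\begin{lemm}
\label{lemm:symbol}
We have $\{a,b,-1\}=\{a,a,b\}=0$. If $\nu=4$, then also $\{a,b,2\}=0$.
\end{lemm}

\begin{proof}
Let $\zeta\in k$ be a root of unity of order $N\in\{2,4\}$. The class $(\zeta)$ is the coboundary of a generator in the sequence
$$
0\to\Z/2\to\mu_{2N}^{\otimes-1}\to\mu_N^{\otimes-1}\to0,
$$
so it vanishes in $H^1(k,\mu_{2N}^{\otimes-1})$. Multiplying by the Kummer classes of $a$ and $b$ in $H^1(k,\mu_{2N})$, we see that $(a)\cup(b)\cup(\zeta)$ vanishes in $H^3(k,\mu_{2N})$. Hence $\{a,b,\zeta\}=0$. Finally $(a)\cup(a)=(a)\cup(-1)$, and $2\sim i$ when $i\in k$.
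\end{proof}

Thus $\{a,b,c\}$ is an alternating trilinear function on $k^*/{\pm}k^{*2}$.

For a geometrically connected $k$-scheme $Y$, let
$$
d_2\colon H^q(G,H^1(Y_{\bar k},\mu_2))\to H^{q+2}(k,\mu_2)
$$
be the differential of the Hochschild--Serre spectral sequence. It is functorial in $Y$, is linear over $H^*(k,\Z/2)$, and commutes with corestriction.

\begin{lemm}
\label{lemm:trans}
Let $L$ be the function field of a geometrically integral $k$-variety, and let $c,\delta\in k^*$. Suppose that $\lambda,\lambda'\in L$ and $u\in L^*$ satisfy $c(\lambda^2-\delta\lambda'^2)=u^2$. Then the square class $\eta$ of $\lambda^+=\lambda+\sqrt\delta\lambda'$ in $\bar kL$ is invariant, and $d_2\eta=(c)\cup(\delta)$.
\end{lemm}

\begin{proof}
Put $b_g=1$ if $g$ fixes $\sqrt\delta$, and $b_g=u/(\lambda^+\sqrt c)$ otherwise. Then $b_g^2=g\lambda^+/\lambda^+$. So $\eta$ is invariant, and $d_2\eta$ is the class of $b_g\,g(b_{g'})/b_{gg'}$. This equals $1$ if $g'$ fixes $\sqrt\delta$, and $\sqrt c/g\sqrt c$ otherwise, which is the cup product.
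\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Propositions \ref{prop:net}, \ref{prop:triple} and \ref{prop:kinds}, only the values of $\partial$ remain to be found. Let $R\subset S$ be the curve $w=0$. The covering involution is the identity on $R$ and $-1$ on $\Lambda$, so restriction maps $\Lambda$ to $\Pic(R_{\bar k})[2]=H^1(R_{\bar k},\mu_2)$. For $v\in Z$, let $\bar v$ be the class of the restricted cocycle. By functoriality, $\partial[v]$ is the image of $d_2\bar v$ in $H^3(k,\Gm)$.

(i) Here $\bar v=(\Delta)\cup\eta$ with $\eta=r|_R$. The class $d_2\eta\in\Br(k)[2]$ is the obstruction to descending the line bundle $\eta$ to $k$. As $K$ descends, this is also the obstruction for $F|_R$. That bundle is the pull-back of the class of a point on the conic $\sum a_jX_j^2=0$. Hence $d_2\eta$ is the class $(-a_1a_2,-a_1a_3)$ of the conic. By Lemma \ref{lemm:symbol},
$$
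\partial[r/2]=\{-a_1a_2a_3,-a_1a_2,-a_1a_3\}=\{a_1,a_2,a_3\}.
$$

(ii) Let $Y\subset\PP^4$ be defined by $u^2=h(x,y,z)$, where $u$ ranges over the elements of trace zero in $E$. Squaring the coordinates maps the plane $u_1+u_2+u_3=0$ onto the cone defined by the quadratic form in \eqref{eqn:triple}, and is an \'etale double cover away from the origin. So $Y$ is an \'etale double cover of $R$. It is geometrically connected, being a complete intersection of three quadrics. We compute $d_2\bar v$ over $L=k(Y)$.

Since $h_j=u_j^2$, the functions $\lambda_j^+/x$ and $\lambda_j^-/x$ have the same square class $\eta_j$ in $\bar kL$. For $j,l\le3$, a root $\pm f_j\pm f_l$ is a difference of exceptional curves lying over bitangents $\lambda_j^\pm$ and $\lambda_l^\pm$. Twice its restriction to $R$ is the divisor of the quotient of these linear forms, so the root maps to $\eta_j+\eta_l$. On the span of these roots, restriction therefore agrees with the equivariant map $f_j\mapsto\eta_j$.

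Under Shapiro's isomorphism, the cocycle of $v=\frac12(f_1+f_2+f_3)$, taken with values in $\bigoplus_{j\le 3}(\Z/2)f_j$, corresponds to $\psi=(\Delta\delta)$. Hence $\bar v=\cor_{E/k}(\psi\cup\eta)$ over $L$, where $\eta=(\eta_j)_j$. Lemma \ref{lemm:trans}, applied over each factor of $E$, gives
$$
\partial[v]=\cor_{E/k}\{\Delta\delta,c,\delta\}=\cor_{E/k}\{\Delta,c,\delta\},
$$
and $\Delta\sim N_{E/k}\delta$.

(iii) The surface has a point over an extension of degree at most $2$, over which $\partial$ vanishes. So $2\partial=0$, which settles the case $3\alpha=0$.

Let $\alpha$ be the coboundary of $D\in(M/2M)^G$, with $D\cdot K$ odd. The multiplicative spectral sequence for $H^*(S,\Z/2)$ has nonzero rows only in degrees $0,2,4$, and $H^2(S_{\bar k},\Z/2)=M/2M$. We have $d_3K=0$ and $D\cup K=D\cup D$. Therefore
$$
d_3D\cup K=d_3(D\cup D)=2\,d_3D\cup D=0\quad\text{in }H^3(G,M/2M).
$$
The map $\Z/2\to M/2M$ given by $K$ is split by intersection with $D$. So $d_3D=0$, and $D$ lifts to $H^2(S,\mu_2)$. By the Kummer sequence, the image of such a lift in $\Br(S)$ maps to $\alpha$.
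\end{proof}

\begin{rema}
In characteristic $2$ we still have \eqref{eqn:HS} and $2\partial=0$. There $H^3(k,\Gm)$ has no $2$-torsion, because ${\rm cd}_2\,G\le1$, and so $\partial=0$. Thus $\partial$ is determined for del Pezzo surfaces of degree $2$ over all fields.
\end{rema}

\section{Computation of $\Br(S)/\Br(k)$ in the diagonal case}
\label{sect:diag}
We now prove Theorem \ref{th:main}, in the notation of Section \ref{sect:gal}.

\begin{prop}
\label{prop:two}
There are $1+2m+2\nu n+2\nu^2e$ pairs of stable roots, and $\varepsilon'=\varepsilon$. Consequently $H[2]$ has order \eqref{eqn:order}.
\end{prop}

\begin{proof}
The pair $\pm2t$ is stable. The other roots fall into three families.

The pair $\pm2p_3(\beta)$ is stable if and only if $\beta^2\in k$. As $-4\kappa_3\sim AB$, this and its cyclic analogues contribute $2m$ pairs.

The pairs $\pm(\phi_1(\xi)+\phi_2(\xi'))$ correspond bijectively to the values of $(\xi^2,\xi'/\xi)$. There are $2\nu$ rational values if $\kappa_1\sim1$ and $\kappa_1\approx\kappa_2$, and none otherwise. The condition is equivalent to $C\sim-B$ and $A\approx B$. This family contributes $2\nu n$ pairs.

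The remaining pairs are $\pm(t+\sum p_j(\beta'_j))$ with $(\beta'_1\beta'_2\beta'_3)^2=-8ABC$. Putting $\gamma_j=\tau\beta'_j$, we identify them equivariantly with the solutions of
$$
\gamma_j^4=4A_j^4A_{j+1}^3A_{j+2},\qquad(\gamma_1\gamma_2\gamma_3)^2=8\Delta^4.
$$
A rational solution forces $e=1$. If $e=1$, the first three equations have $\nu^3$ rational solutions, and these satisfy the last equation up to sign. For $\nu=2$ all of them have the correct sign, since $-8\not\sim1$. For $\nu=4$ half of them do. This family contributes $2\nu^2e$ pairs.

Next, an element of odd degree in $M/2M$ has a representative of degree $1$, unique modulo $2\Lambda$. So these elements form the $G$-set $(\Lambda^*\smallsetminus\Lambda)/2\Lambda$. We sort them by their set of odd coordinates. Each of the eight possible sets carries $[2\Z^7:2\Lambda]=16$ classes.

\emph{A line not through $t$.} The $64$ classes are represented by $v$ and $v+2t\equiv v-2t$, with $v$ as in \eqref{eqn:32}. Such a class is invariant if and only if $v$ is. An invariant $v$ exists if and only if $2ABC\sim1$ and $-4\kappa_j\approx1$ for all $j$. When $2ABC\sim 1$ we have $-4\kappa_3\approx B/A$, and cyclically. So this is the first condition in \eqref{eqn:eps}.

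\emph{A line through $t$, say $\{t,p_3,p_3'\}$.} Eight classes are represented by the vectors $\pm t+\phi_3(\xi)$. The other eight are represented by $\pm t+\phi_3(\xi)+2p_1(\beta)$, and two of these are congruent exactly when they have the same sign and the same value of $\beta^2\xi$. By \eqref{eqn:kappa}, an invariant class exists if and only if $\Delta\sim1$ and either $\kappa_3\approx1$ or $-AB\approx1$. This is the second condition in \eqref{eqn:eps}.

\emph{The whole plane.} The classes are represented by the vectors $\pm t+\sum\phi_j(\xi_j)$, whose coordinates are all $\pm1$. Two of these are congruent exactly when the set of coordinates in which they differ meets every line evenly. So the value of $\pm\tau\xi_j^2$ depends only on the class. By \eqref{eqn:kappa}, an invariant class can exist only if $A\sim B\sim C\sim1$. In that case $G$ acts on the frame by signs, and fixes a class if and only if the product of the labels along each line lies in $k$. These products are $i\tau\beta_j^2$, which do lie in $k$, and $\pm\sqrt{8ABC}$. This gives the third condition in \eqref{eqn:eps}.

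The last assertion follows from Lemma \ref{lemm:two}.
\end{proof}

\begin{prop}
\label{prop:four}
We have $2H\ne0$ if and only if $\rho=1$ and one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds, up to permutation. In these cases $H$ is as stated in Theorem \ref{th:main}.
\end{prop}

\begin{proof}
Let $v\in Z$. Replace each coordinate of $v$ in the frame by its representative modulo $\Z$ in $(-\frac12,\frac12)$, or by $0$ if it lies in $\frac12+\Z$. The resulting vector is invariant, because $G$ acts by signed permutations and fixes $v$ modulo $\Z^7$. After subtracting it we have $2v\in\Z^7$. So every nonzero element of $2H$ is $[p]$, for a frame vector $p$ such that the root $2p$ is stable. In particular $4H=0$.

We apply Lemma \ref{lemm:half} to these roots. Note that if the vectors on a stable triple of axes carry equivariant labels in $\bar k^*$, with opposite vectors having opposite labels, then the triple is even exactly when the product of three labels, one from each axis, lies in $k$.

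\emph{The vector $t$.} Up to permutation, a triple of axes is given either by $\phi_1(\xi_1)$, $\phi_1(i\xi_1)$, $\phi_3(\xi_3)$ or by $\phi_1(\xi_1)$, $\phi_2(\xi_2)$, $\phi_3(\xi_3)$. The first is even if and only if $i\xi_1^2\xi_3\in k$; this implies $\xi_3^2\in k$, which is stability. By \eqref{eqn:kappa}, such a triple exists exactly when $AB\approx-1$. The second is stable if and only if all $\kappa_j\sim1$, that is, $\nu=4$ and $A\sim B\sim C$. It is then even if and only if $-(ABC)^2\approx1$, that is, $A\sim2$. So an even triple exists exactly under (b) or (c).

Under either condition, $[t]\neq0$ implies $\rho=1$. Indeed, neither $t$ nor any $\phi_j(\xi)$ is then invariant. So $\rho>1$ would require $\nu=2$, hence (b), and $-4\kappa_j\approx1$ for some $j$. Here $j\ne3$, as $-4\kappa_3\sim-1$. Thus $B\sim\pm C$. But under (b) we have
\begin{equation}
\label{eqn:b}
\kappa_3\approx(C/B)^2,
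\end{equation}
so some $\phi_3(\xi)$ would be invariant.

\emph{The other frame vectors.} After permuting the coefficients and changing the choice of the $\beta_j$, we may take $p=p_3$, with $\beta_3^2\in k$. Assume $[p_3]\neq0$. The axes of $2p_3$ are given by $q\pm q'$, where $\{p_3,q,q'\}$ is a line.

If a stable triple contains both $q+q'$ and $q-q'$, then $G$ preserves that line. It preserves each of $\pm q$ and $\pm q'$, since they lie in different $G$-stable summands of $V$. So it makes an even number of sign changes on these two axes, and evenness would make the third vector invariant. By Lemma \ref{lemm:half} this is impossible.

An even triple therefore consists of one axis from each of
$$
p_3'\pm t,\qquad p_1\pm p_2,\qquad p_1'\pm p_2'.
$$
The first axis is stable if and only if $i\beta_3\tau\in k$, that is, $\beta_3^2\sim ABC$. The other two axes carry the four vectors $p_1(\beta)+p_2(\beta')$ with a given value of $\beta'/\beta$, or with a given value of $\beta\beta'$, according to the signs. So they can be chosen to form a stable set exactly when $\beta_2/\beta_1\in k$ or $\beta_1\beta_2\in k$. Using the labels $\tau,\beta_1,i\beta_1$, we see that a stable triple is even if and only if $i\tau\beta_1^2\in k$, that is, $A\sim1$.

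These conditions give $B\sim1$ and $\beta_3^2\sim C$, whence $B\approx4A$. By \eqref{eqn:32} they also give $(\beta_1\beta_2)^2\sim2$ and $(\beta_2/\beta_1)^2\sim2C$. We conclude that
\begin{equation}
\label{eqn:crit}
\text{a nonzero class }[p_3(\beta)]\text{ lies in }2H\iff\text{(a) holds and }\beta^2\sim C.
\end{equation}
Under (a) we have $-4\kappa_3\approx C^2$, so we can choose $\beta_3$ with $\beta_3^2\sim C$. If $C\sim1$ then $p_3$ is invariant, and if $C\sim-1$ then $p_3'+t$ is invariant. In both cases $[p_3]=0$ and $\rho>1$. If $C\not\sim\pm1$, then $\rho=1$.

We have shown that $2H\neq0$ implies $\rho=1$ and one of (a), (b), (c). Assume now that $\rho=1$. By \eqref{eqn:Z}, the frame vectors in $Z$ have distinct nonzero classes.

In case (a) we have $C\not\sim\pm1$, so $m=1$, $n=e=\varepsilon=0$ and $|H[2]|=4$. The frame vectors in $Z$ are $p_3$, $p_3'$ and $t$, with $[t]=[p_3]+[p_3']$. By \eqref{eqn:crit}, $2H$ contains $[p_3]$, and it contains $[p_3']$ exactly when $\nu=4$. So $|2H|=\nu$.

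In the remaining cases $2H=\{0,[t]\}$. In case (b), \eqref{eqn:b} gives $B\not\sim\pm C$. So $1+m=\nu/2$, $n=e=\varepsilon=0$ and $|H[2]|=\nu$. In case (c) we have $\Delta\sim2$ and $\kappa_3\approx A/B$, and cyclically. So $2\not\sim1$, and no two coefficients agree modulo fourth powers. Hence $m=3$, $n=e=\varepsilon=0$ and $|H[2]|=8$. The orders of $2H$ and $H[2]$ determine $H$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
We first show that the image of $\partial$ is generated by all the symbols in \eqref{eqn:omega} whose conditions hold, for all permutations of the coefficients.

By Theorem \ref{th:general}(i) we have $\partial[t]=\{A,B,C\}$. If $B=Ab^2$, then
$$
\Phi=A(x^2+by^2)^2-2Ab(xy)^2+C(z^2)^2,
$$
which gives the value $\{2b,A,C\}$. If $B=Aa^4$ and $C=-Ac^2$, then
$$
\Phi=A(x^2+a^2y^2-cz^2)^2-2A(axy+cz^2)^2+2Ac\,(xz+ayz)^2,
$$
which gives $\{A,-2A,2Ac\}=\{2,A,c\}$. As $a$, $b$, $c$ and the cyclic permutation vary, we obtain in all $1+2m+2\nu n$ distinct nets. For $e=0$ they account for all stable roots, by Propositions \ref{prop:net} and \ref{prop:two}. For $e=1$ the curve $R$ has a point over $k(i)$. The conic attached to any stable root then has a class of the form $(-1,a')$, and $\partial$ kills the class of the root by Lemma \ref{lemm:symbol}. Together with Lemma \ref{lemm:two} and Theorem \ref{th:general}(iii), this accounts for $\partial(H[2])$.

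If $AB\approx-1$, we rescale $y$ so that $B=-1/A$. For the even triple found above, \eqref{eqn:triple} holds with
$$
h_1=2(y^2\pm Ax^2),\qquad h_2=y^2+\sqrt{AC}\,z^2,\qquad h_3=y^2-\sqrt{AC}\,z^2
$$
for one of the signs, since $(h_2+h_3-h_1)^2-4h_2h_3=4A\Phi$. Here $c=(2,1)$ in $E=k\times k[\sqrt{AC}]$, and $\Delta\sim C$. Theorem \ref{th:general}(ii) gives the value $\{C,2,\mp A\}=\{2,A,C\}$. In case (c) we have $\Delta\sim2$ and $\nu=4$, so the value on an even triple is $0$. In cases (b) and (c), $H$ is generated by $H[2]$ and the class of one even triple. In case (a) the surface has a rational point, so $\partial=0$. This proves the claim.

It remains to see that the first applicable symbol generates the others. If the three coefficients agree modulo $\pm k^{*2}$, the symbols in the last three lines vanish. Those in the first line vanish if $\nu=4$. If $\nu=2$, the first line applies to at most one pair $\{A,B\}$ and gives a single symbol.

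Suppose that exactly two coefficients, say $A$ and $B$, agree modulo $\pm k^{*2}$. Then the first line does not apply, and $\{A,B,C\}=0$. The second and third lines give at most one symbol each. If both apply, then $\nu=4$ and $2b\sim A$, so both symbols vanish. If no two coefficients agree, only the last line applies. Thus $\omega$ generates the image.

Finally, $\omega=0$ in cases (a) and (c), and in case (b) with $\nu=4$. So if $\omega\ne0$, then $H$ is elementary abelian or $\Z/4$, and the kernel of $\partial$ is elementary abelian of index $2$.
\end{proof}

\section{Examples}
\label{sect:exam}
We first exhibit the groups which occur over a number field.

\begin{proof}[Proof of Corollary \ref{coro:nf}]
Here $\Br(S)/\Br(k)=H$. Put $k_0=k\cap\Q(\zeta_8)$, and let $p,q,q'$ be distinct odd primes unramified in $k$. The triples
$$
(p,q,-pq),\qquad(1,p,q),\qquad(p,p,q),\qquad(p,pq^2,pq'^2)
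$$
give $(\Z/2)^s$ with $s=0,1,2,3$. For $\nu=4$, the triple $(p,p,pq^2)$ gives $s=4$. The triple $(p,p,p)$ gives $s=4,5,6$ for $k_0=\Q(\sqrt2),\Q(i),\Q(\zeta_8)$, respectively.

To exclude other values, put $N=1+m+\nu n+\nu^2e$. If $\nu=2$, then $n\ge1$ forces $m=n=1$ and $e=0$, so $N\le4+4e$. If $\nu=4$, then $N\le16+16e$. The order \eqref{eqn:order} is at most $2N$ unless $\varepsilon=\rho=1$. The first condition in \eqref{eqn:eps} gives $\ell=3$, and the second gives $ABC\sim-1$. So $\varepsilon=\rho=1$ requires the third condition, with $k_0=\Q(\sqrt2)$ and $e=0$, and then the order is $16$. This proves the upper bounds for $s$. For $k_0=\Q(\zeta_8)$, either $N\le8$ or $A\approx B\approx C$. In the latter case the order is $1$ if $A\sim1$ and $64$ otherwise. So $s=5$ does not occur.

The triple $(p,-p^3,q)$ realises (b) over every $k$. Case (a), with $\rho=1$, needs $C\not\sim\pm1$. This is impossible for $k_0=\Q(\sqrt{-2})$. Otherwise it is realised by $(1,4,p)$ if $2\sim1$, and by $(1,4,2)$ if not. Case (c), with $\rho=1$, needs $k_0=\Q(i)$, and is then realised by $(2,2p^2,2q^2)$.
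\end{proof}

\begin{exam}
Let $k=\Q$. For $(1,1,-2)$ we have $\ell=m=1$ and $n=e=\varepsilon=0$, so $\rho=2$ and the group is $\Z/2$. For $(34,34,34)$ we have $\rho=1$, $m=3$, and the group is $(\Z/2)^3$. The triple $(-9826,-2,136)$ falls under (b), since $9826\cdot136=34^4$, and the group is $\Z/4$. These agree with \cite[Examples 2, 7, 8]{KT}.
\end{exam}

\begin{exam}
In characteristic zero $H^3(k,\Gm)=H^3(k,\Q/\Z(1))$, so $\omega$ can be tested by residues. Over $k=\Q(A,B,C)$, with independent variables, the triple residue of $\{A,B,C\}$ is nonzero. We recover Shaw's theorem that $H=\Z/2$ and $\Br(S)/\Br(k)=0$.

Now let $k=\Q(A,C)$, and consider
$$
w^2=Ax^4-A^3y^4+Cz^4.
$$
Up to rescaling and permuting the variables, this family contains the surface of \cite[Example 8]{KT}. Here $H=\Z/4$ and $\omega=\{2,A,C\}$. The double residue of $\omega$ is the image of $(2)$ under
$$
H^1(\Q,\Z/2)\to H^1(\Q,\Q/\Z(-1)).
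$$
The kernel of this map is $H^0(\Q,\Q/\Z(-1))/2$, which has order $2$ and is generated by $(-1)$. So $\omega\ne0$ and $\Br(S)/\Br(k)=\Z/2$. Thus the Brauer classes of order $4$ on the members of this family over $\Q$ do not come from a class on the generic member. Over $\Q(i)(A,C)$ and $\Q(\sqrt2)(A,C)$ we have $\omega=0$, and classes of order $4$ do exist on the generic member.
\end{exam}

\end{document}
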